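# The atomic condition, energy-decreasing projections, and uniform Almgren ellipticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Rosa and Kolasiński proved that the atomic condition implies strict Almgren ellipticity. They observed that it cannot imply uniform ellipticity, because of an obstruction in codimension one. We prove that this is the only obstruction: in every dimension and codimension, a $C^{1,1}$ integrand satisfying the atomic condition is uniformly Almgren elliptic if and only if it satisfies the uniform Legendre–Hadamard condition. Both results hold under a strictly weaker hypothesis, which can be checked locally on the Grassmannian. We also show that, in all intermediate dimensions, neither polyconvexity nor uniform Almgren ellipticity implies the other.

## 1. Introduction

### Definitions

Fix $1\le d<n$ and put $m=n-d$. An *integrand* is a positive $C^1$ function $F$ on the Grassmannian of unoriented $d$-planes in $\mathbb R^n$. The conditions in [DK] concern frozen integrands, so we omit the space variable. We extend $F$ to simple $d$-vectors by $F(\xi)=|\xi|F(\operatorname{span}\xi)$, and write $L\xi$ for $(\bigwedge^dL)\xi$. The integrand is *(strictly) polyconvex* if it is the restriction of a (strictly convex) norm on $\bigwedge^d\mathbb R^n$.

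If $\xi$ spans $T$, define the matrix $P_T$ by
$$\frac{d}{dt}\Big|_{t=0}F((I+tL)\xi)=F(\xi)\operatorname{tr}(LP_T)\qquad\text{for all }L.\tag{1}$$
Testing with maps $L$ that vanish on $T$, and with maps that take values in $T$, shows that $P_T$ is a projection onto $T$. The tensor $B_F(T)$ of [DDG, DK] is $F(T)P_T^{\top}$. Put $N(T)=\ker P_T$.

A *test pair* $(S,B)$ consists of the closed unit ball $B$ of a $d$-plane $T$ and a compact set $S\supset\partial B$ such that $\mathcal H^d(S)<\infty$ and $\partial B$ is not a Lipschitz retract of $S$. Split $S$ into Borel sets $R$ and $U$, its rectifiable and purely unrectifiable parts, and put
$$\Psi_F(S)=\int_RF(T_xR)\,d\mathcal H^d+(\max F)\,\mathcal H^d(U).$$
For $E\subset T$ we write $|E|=\mathcal H^d(E)$. We consider the following conditions.

- **(AC)** For every probability measure $\mu$, the matrix $\int F(T)P_T\,d\mu(T)$ has rank at least $d$, with equality only if $\mu$ is a Dirac mass. This is the atomic condition of [DDG]. The rank bound alone is called (AC1).
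- **(AE)** $\Psi_F(S)>\Psi_F(B)$ for all test pairs with $\mathcal H^d(S)>|B|$.
- **(AUE)** For some $c>0$, $\Psi_F(S)-\Psi_F(B)\ge c(\mathcal H^d(S)-|B|)$ for all test pairs.
- **(LH)** For some $c>0$, $F-c|\cdot|$ is convex on $\bigwedge^dW$ for every $(d+1)$-dimensional subspace $W$. For $F\in C^2$ this is the strict Legendre–Hadamard condition.
- **(N)** The map $T\mapsto N(T)$ is injective.

Condition (AUE) is the ellipticity hypothesis of Almgren's regularity theory [A].

### Previous results

The main theorem of De Rosa and Kolasiński [DK] is (AC) ⇒ (AE). De Rosa, Lei and Young [DLY, Theorem 1.16] proved that (AC) implies strict polyconvexity.

Uniform ellipticity is known under the stronger *quadratic exposed condition* (QEC) of Jakimiuk, Kolasiński and Leśniak [JKL], which generalises the uniform scalar atomic condition of [DT]. It asks for $c>0$ and unit matrices $M_T$, vanishing on $T$, such that
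$$\operatorname{tr}(M_TP_{T'})\ge c\operatorname{dist}(T,T')^2\quad\text{for all }T,T'.$$
If $F\in C^2$ satisfies (QEC), the stability theorem of [JKL] shows that $F-\alpha$ satisfies (AC) for small $\alpha>0$. Then [DK] gives (AUE); compare [DFT, Proposition 2.1].

The paper [JKL] also shows that $N$ is a homeomorphism under (AC), and discusses total convexity in connection with the scalar atomic condition. It constructs strictly polyconvex integrands violating (AC1) for $d\ge2$, $m\ge3$, and leaves $m=2$ open.

For other classes of competitors, namely real chains and multivalued graphs, ellipticity is equivalent to polyconvexity [BI, DLY], with uniform versions in [L]. Burago and Ivanov [BI] found a non-polyconvex integrand that is elliptic for oriented surfaces in $\mathbb R^4$.

### Results

**Theorem 1.** *For an integrand $F$ the following are equivalent:*

1. *Condition (N) holds.*
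2. *$F(P_T\xi)<F(\xi)$ for every $T$ and every simple $\xi\ne0$ that does not span $T$.*
3. *For every $T$, the inequality in 2 holds when $\operatorname{span}\xi$ lies in some punctured neighbourhood of $T$.*

*These conditions follow from (AC). They imply strict polyconvexity. They also imply that for each $\varepsilon>0$ there is $c_\varepsilon>0$ with*
$$\Psi_F(S)-\Psi_F(B)\ge c_\varepsilon\big(\mathcal H^d(S)-(1+\varepsilon)|B|\big)\tag{2}$$
*for all test pairs. In particular they imply (AE).*

Property 2 is a strict form of Busemann's *total convexity*. Finding normal planes by minimisation, and comparing areas by projection, are classical ideas [BS]. They give a short proof of the results of [DK] and [DLY] on (AC) quoted above. Our main result is the following.

**Theorem 2.** *Let $F\in C^{1,1}$ satisfy (AC), or merely (N). Then $F$ satisfies (AUE) if and only if it satisfies (LH).*

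I do not know whether $C^{1,1}$ can be weakened to $C^1$. The next theorem shows that these results go strictly beyond the earlier ones.

**Theorem 3.** *For all $2\le d\le n-2$ there exist:*

- (a) *a smooth integrand satisfying (AC) and (LH), but not (QEC);*
- (b) *a $C^{1,1}$ integrand $F$ satisfying (AC) and (LH) such that $F-\alpha$ is not polyconvex for any $\alpha\in(0,\min F)$, and a smooth integrand that satisfies (AUE) but is not polyconvex;*
- (c) *a smooth integrand satisfying (N) and (LH), hence (AUE), but not (AC);*
- (d) *an inner-product norm on $\bigwedge^d\mathbb R^n$ whose integrand fails (AE);*
- (e) *an inner-product norm on $\bigwedge^d\mathbb R^n$ whose integrand fails (AC1).*

By (a), Theorem 2 goes beyond (QEC) even for smooth atomic integrands. By (b), it cannot be proved by applying [DK] to $F-\alpha$. By (c), hypothesis (N) is strictly weaker than (AC), and the converse of the theorem of [DK] is false. Part (e) settles the case $m=2$ left open in [JKL].

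## 2. Projections and the proof of Theorem 1

### Charts

Let $\mathbb R^n=T\oplus N$, let $\pi$ be the projection onto $T$ along $N$, and let $\xi_0$ be a unit $d$-vector spanning $T$. Orthonormal bases of $T$ and of $N$ identify $\operatorname{Hom}(T,N)$ with $\mathbb R^{m\times d}$, which carries the Frobenius norm. Let $T_X$ be the graph of $X$, and put
$$\xi_X=(I+X)\xi_0,\qquad f(X)=F(\xi_X),\qquad Y=Df(X)^\top/f(X).$$
Then, for $x\in T$ and $y\in N$,
$$P_{T_X}(x+y)=(I+X)\big(x+Y(y-Xx)\big).\tag{3}$$
Indeed, every projection onto $T_X$ has this form for some $Y$, and (1) with $L=H\pi$ gives $Df(X)[H]=f(X)\operatorname{tr}(YH)$. Consequently
$$F(P_{T_X}\xi_{X+H})=f(X)\,|\det(I+YH)|,\tag{4}$$
$$N(T_X)=N\iff Df(X)=0.\tag{5}$$

If $H$ has rank one, then $t\mapsto\xi_{X+tH}$ is an affine line in $\bigwedge^dW$, where $W=T_X+\operatorname{im}H$. Conversely, if $W\supset T_X$ has dimension $d+1$, every two-dimensional subspace of $\bigwedge^dW$ containing $\xi_X$ is spanned by such a line. By homogeneity, (LH) therefore says that
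$$f(X)-c|\xi_X|\ \text{ is rank-one convex in every chart.}\tag{6}$$
It suffices to check this near each plane in one chart.

### The equivalences

Fix $T$ and use the chart with $N=N(T)$. The function $f$ tends to infinity as $|X|\to\infty$. By (5), its critical points correspond exactly to the planes $T'$ with $N(T')=N(T)$.

*1 ⇒ 2.* The only critical point of $f$ is $0$, so $0$ is its unique minimum point. Thus $F(\xi_X)>f(0)=F(P_T\xi_X)$ for $X\ne0$. For planes outside the chart, $P_T\xi=0$.

*2 ⇒ 3* is trivial.

*3 ⇒ 1.* By (4), every critical point of $f$ is a strict local minimum. A coercive $C^1$ function on Euclidean space with two strict local minima has a critical point that is not a local minimum (the finite-dimensional mountain pass theorem [S, Theorem II.1.1]). So $f$ has only one critical point.

*(AC) ⇒ (N)* (see also [JKL]). If $N(T)=N(T')$, then $F(T)P_T+F(T')P_{T'}$ has rank at most $d$. Hence $T=T'$.

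For later use, let $\sigma_2(Z)=\frac12((\operatorname{tr}Z)^2-\operatorname{tr}Z^2)$. If $f$ is $C^2$, expanding (4) shows that property 3 holds at $T_X$ whenever
$$Q_f(X;H):=D^2f(X)[H,H]-\frac{2\sigma_2(Df(X)^\top H)}{f(X)}>0\quad\text{for all }H\ne0.\tag{7}$$

### Ellipticity

**Lemma 4.** *Let $(S,B)$ be a test pair with $B\subset T$. If $\varphi:S\to T$ is continuous and fixes $\partial B$ pointwise, then $B\subset\varphi(S)$.*

*Proof.* Suppose $\varphi$ misses a point $x_0\in B$, necessarily an interior point. Let $\pi$ be a linear projection onto $T$. The map $\varphi-\pi$ vanishes on $\partial B$, so it is a uniform limit on $S$ of Lipschitz maps vanishing on $\partial B$. We may therefore assume that $\varphi$ is Lipschitz. Composing with the radial projection from $x_0$ gives a Lipschitz retraction onto $\partial B$, a contradiction. ∎

Assume (N), and put
$$e_T(\xi)=F(\xi)-F(T)|P_T\xi|.$$
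This function is continuous in $(T,\xi)$ and nonnegative. For $\xi\ne0$ it vanishes only when $\xi$ spans $T$.

Let $\xi(x)$ be a unit tangent $d$-vector of $R$. By the Besicovitch–Federer theorem [F, 3.3.15], $|\pi(U)|=0$ for a dense set of linear projections $\pi$ onto $T$. For these, Lemma 4 and the area formula give $\int_R|\pi\xi|\,d\mathcal H^d\ge|B|$. By continuity this holds for every linear projection onto $T$. Hence all three terms on the right of
$$\delta:=\Psi_F(S)-\Psi_F(B)=\int_Re_T(\xi)\,d\mathcal H^d+F(T)\Big(\int_R|P_T\xi|\,d\mathcal H^d-|B|\Big)+(\max F)\mathcal H^d(U)\tag{8}$$
are nonnegative.

By compactness, there is $C_\varepsilon$ such that $1\le(1+\varepsilon)|P_T\xi|+C_\varepsilon e_T(\xi)$ for all $T$ and all unit simple $\xi$. Integrating over $R$ and using (8) gives (2).

### Strict polyconvexity

Let $K$ be the compact set of simple $d$-vectors with $F=1$. For $p\in K$ spanning $T$, define the linear form $\omega_p$ by $P_Tv=\omega_p(v)p$. Property 2 gives $\omega_p(q)<1$ for $q\in K\setminus\{p\}$. Hence
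$$\gamma(s)=\inf\big(\{1\}\cup\{1-\omega_p(q):p,q\in K,\ |p-q|\ge s\}\big)$$
is positive and nondecreasing for $s>0$. Put $\rho(s)=(\operatorname{diam}K)^{-2}\int_0^s(s-t)\gamma(t)\,dt$. Then $\rho$ is increasing and strictly convex, and $\rho\le\gamma$ on $[0,\operatorname{diam}K]$. The function
$$h(v)=\max_{p\in K}\big(\omega_p(v)+\rho(|v-p|)\big)$$
is even, coercive, strictly convex, and equal to $1$ on $K$. So $\{h\le1\}$ is the unit ball of a strictly convex norm extending $F$. This completes the proof of Theorem 1. ∎

## 3. Test pairs as BV graphs

In Sections 3–5 we assume (N) and, unless stated otherwise, use the chart with $N=N(T)$. Write
$$P=P_T,\qquad g_T(X)=f(X)-f(0)=e_T(\xi_X).$$
Since $N$ is continuous, the bases of $\mathbb R^n$ defining these charts form a compact family. Constants $C$ depend only on $F,n,d$.

A test pair has no orientation, so it does not come with a current. We nevertheless extract a BV function from it.

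**Lemma 5.** *For every test pair $(S,B)$ with $B\subset T$ there is a compactly supported $u\in BV(T;N)$ such that:*

- *$|Du|(E)\le C\mathcal H^d(S\cap P^{-1}E)$ for every Borel set $E\subset T$;*
- *$u(x)=y$ whenever $x\in\operatorname{int}B$ and $S\cap P^{-1}\{x\}=\{x+y\}$.*

*Proof.* Fix a coordinate $y_j$ of $N$. For $s>0$ put
$$K_s=P(S\cap\{y_j=s\}),\qquad O_s=\operatorname{int}B\setminus P(S\cap\{y_j\le s\}).$$
Let $E_s$ be the union of those components of the open set $T\setminus K_s$ that meet $O_s$. Then $\partial E_s\subset K_s$. We claim that
$$O_s\subset E_s\subset P(S\cap\{y_j>s\}).\tag{9}$$

The first inclusion is clear. If the second fails, there is $x_0\in E_s$ outside $P(S\cap\{y_j\ge s\})$. Choose $x_1\in O_s$ in the same component. Choose a homeomorphism $h$ of $T$, compactly supported in that component, with $h(x_0)=x_1$. Define
$$\varphi=P\ \text{ on }S\cap\{y_j\le s\},\qquad\varphi=h\circ P\ \text{ on }S\cap\{y_j\ge s\}.$$
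The definitions agree on the overlap because $h$ fixes $K_s$. The map $\varphi$ is continuous, fixes $\partial B$, and misses $x_1$. This contradicts Lemma 4 and proves (9).

The set $\{(x,s):s>0,\ x\in E_s\}$ is open. Indeed, if $x\in E_s$, some compact connected set $\Gamma\subset T\setminus K_s$ contains a neighbourhood of $x$ and a point $x_1\in O_s$. Since $S$ is compact, $\Gamma\cap K_{s'}=\emptyset$ and $x_1\in O_{s'}$ for $s'$ near $s$.

Define $E_s$ for $s<0$ in the same way, reversing the inequalities, and put
$$u_j=\int_0^\infty\mathbf 1_{E_s}\,ds-\int_{-\infty}^0\mathbf 1_{E_s}\,ds.$$
By (9), $u_j$ is bounded, is supported in $P(S)$, and has the asserted value over one-point fibres.

An open set $E$ with $\mathcal H^{d-1}(\partial E)<\infty$ satisfies $|D\mathbf 1_E|\le\mathcal H^{d-1}\llcorner\partial E$ [AFP, Proposition 3.62]. Eilenberg's inequality [F, 2.10.25] shows that this applies to almost every $E_s$. It also gives, for open $O\subset T$,
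$$|Du_j|(O)\le\int^*\mathcal H^{d-1}(K_s\cap O)\,ds\le C\mathcal H^d(S\cap P^{-1}O).$$
Outer regularity extends the estimate to Borel sets. ∎

**Lemma 6.** *Let $u$ be as in Lemma 5 and $\delta$ as in (8). There are a Borel set $A\subset B$ and a matrix field $X$, with $|X|\le1$ and $X=0$ outside $A$, such that $Du\llcorner A=X\,dx$ and*
$$\int g_T(X)\,dx\le\delta,\qquad|Du|(T\setminus A)\le C\delta,\qquad\mathcal H^d(S)\le\int_A|\xi_X|\,dx+C\delta.$$

*Proof.* Let $R_0$ be the part of $R$ where the tangent plane is $T_X$ for some $|X|\le1$. By compactness, $e_T(\xi)\ge1/C$ almost everywhere on $R\setminus R_0$. So (8) gives $\mathcal H^d(S\setminus R_0)\le C\delta$. Choose a Borel set $Z\supset P(S\setminus R_0)$ with $|Z|\le C\delta$.

Let $\nu(x)$ be the number of points of $R_0\cap P^{-1}\{x\}$. The area formula and (8) give
$$\int_T\nu\le|B|+C\delta.$$
By Lemma 4, $\nu\ge1$ on $B\setminus Z$. Let $A$ be a Borel subset of full measure of $\{x\in\operatorname{int}B\setminus Z:\nu(x)=1\}$. Then
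$$\int_T\nu\ge|A|+2(|B|-|A|-|Z|).$$
Hence $|B|-|A|\le C\delta$, and so $\int_{T\setminus A}\nu\le C\delta$. The Jacobian of $P$ is bounded below on $R_0$. Therefore
$$\mathcal H^d(S\setminus P^{-1}A)\le C\delta.$$

Over each $x\in A$ the set $S$ consists of the single point $x+u(x)\in R_0$. Let $X(x)$ be the slope of the tangent plane there. The three asserted inequalities now follow from (8), Lemma 5 and the area formula.

Lemma 5 and the Jacobian bound also show that $Du\llcorner A$ is absolutely continuous. Its density is the approximate differential of $u$ [AFP, Theorem 3.83]. Up to a null set, $R_0$ is covered by the graphs of countably many $C^1$ maps $v_i$ defined on open subsets of $T$. Almost everywhere on $A\cap\{u=v_i\}$, both $X$ and the approximate differential of $u$ equal $Dv_i$. Thus $Du\llcorner A=X\,dx$. ∎

## 4. A coercivity estimate

Assume now that $F\in C^{1,1}$ satisfies (N) and (LH). The pointwise bound $g_T(X)\ge c|X|^2$ can fail, as in examples (a) and (b). We show instead that, at each scale, $g_T$ is small only near a subspace that stays away from rank-one matrices.

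We have $g_T(0)=0$ and $Dg_T(0)=0$. There are $M,\lambda>0$, independent of $T$, such that on the closed unit ball $Dg_T$ is $M$-Lipschitz and
$$g_T(X+H)+g_T(X-H)-2g_T(X)\ge\lambda|H|^2\quad\text{if }\operatorname{rank}H=1,\tag{10}$$
$$g_T(X+H)\ge g_T(X)+Dg_T(X)[H]-C|X|^2|H|^2\quad\text{for every }H.\tag{11}$$
Inequality (10) follows from (6) and compactness, because the Euclidean norm has positive second derivative along a line missing the origin. Inequality (11) follows from Theorem 1 at the plane $T_X$, formula (4), and $|Y|\le C|X|$.

Put $\kappa=\min\{1,\sqrt{\lambda/M}\}$. Call a subspace $V\subset\mathbb R^{m\times d}$ *elliptic* if $\operatorname{dist}(H,V)\ge\kappa|H|$ for all $H$ of rank one.

**Lemma 7.** *For each $\varepsilon>0$ there is $C_\varepsilon$ with the following property. For every $T$ and every $s\in(0,1]$ there is an elliptic subspace $V$ such that*
$$\operatorname{dist}(X,V)^2\le\varepsilon s^2+C_\varepsilon g_T(X)\qquad\text{whenever }|X|\le s.$$

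*Proof.* Suppose that the constant $k$ fails for $(T_k,s_k)$, for every $k\in\mathbb N$. Put $h_k(X)=s_k^{-2}g_{T_k}(s_kX)$ on the closed unit ball. Along a subsequence the charts converge, $s_k\to s$, and $h_k\to h\ge0$ in $C^1$. The limit satisfies (10), and $Dh$ is $M$-Lipschitz. Let $Z=\{h=0\}$ and $V=\operatorname{span}Z$. We show that $V$ is elliptic.

If $s>0$, then $Z=\{0\}$ by Theorem 1, so $V$ is elliptic.

If $s=0$, the error term in (11) is $O(s_k^2)$ after rescaling, so $h$ is convex. Thus $Z$ is convex and contains $0$. Choose $X_0$ in the interior of $Z$ relative to $V$; then $|X_0|<1$. Let $H$ have rank one and let $H_V$ be its orthogonal projection onto $V$. For small $t$, both $h$ and $Dh$ vanish at $X_0\pm tH_V$. Hence
$$\lambda t^2|H|^2\le h(X_0+tH)+h(X_0-tH)\le Mt^2|H-H_V|^2,$$
and $V$ is elliptic.

On the compact set $\{|X|\le1,\ \operatorname{dist}(X,V)^2\ge\varepsilon\}$ the function $h$ is positive, so $kh_k\ge1$ there for large $k$. Thus $\operatorname{dist}(X,V)^2\le\varepsilon+kh_k(X)$ on the whole unit ball. This contradicts the choice of $(T_k,s_k)$. ∎

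The subspace may vary with the scale, so we apply a singular integral estimate separately at each scale.

**Proposition 8.** *Let $u\in BV(T;N)$ have compact support and let $A$ be a Borel set. Suppose $Du\llcorner A=X\,dx$, where $|X|\le1$ and $X=0$ outside $A$. Then*
$$\int|X|^2\,dx\le C\Big(\int g_T(X)\,dx+|Du|(T\setminus A)\Big).$$

*Proof.* Put $b=|Du|(T\setminus A)$ and $\phi(t)=\min\{t,t^3\}$.

*Step 1: one scale.* Let $V$ be elliptic and let $\Pi$ be the orthogonal projection onto $V^\perp$. For $\zeta\in\mathbb R^d\setminus\{0\}$ put $\mathcal A_\zeta w=\Pi(w\otimes\zeta)$, so that $|\mathcal A_\zeta w|\ge\kappa|\zeta||w|$. The matrix-valued Fourier multiplier
$$Z\mapsto\big((\mathcal A_\zeta^*\mathcal A_\zeta)^{-1}\mathcal A_\zeta^*Z\big)\otimes\zeta$$
is smooth and homogeneous of degree zero in $\zeta$. Each of its derivatives on the unit sphere is bounded in terms of $\kappa$ and $n$. By the Mikhlin–Hörmander theorem, the associated operator is bounded on $L^3$ and of weak type $(1,1)$, uniformly in $V$. It maps $\Pi Dv$ to $Dv$ for every $v\in C_c^\infty$.

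Given $r>0$, split $\Pi Du$ into the function $\Pi X\,\mathbf 1_{\{|\Pi X|\le r\}}$ and the remaining measure. Mollify, and apply the $L^3$ bound to the first part and the weak-type bound to the second. The mollifications of $Du$ converge to $X$ almost everywhere on $A$. Fatou's lemma gives
$$|\{|X|>r\}|\le C_0\Big(\int\phi\Big(\frac{\operatorname{dist}(X,V)}r\Big)dx+\frac br\Big),\qquad C_0=C_0(\kappa,n).\tag{12}$$

*Step 2: summation.* Fix $\Lambda\ge2$ and $\varepsilon>0$. For $k\ge1$ put $r_k=2^{-k}$, and let $V_k$ be given by Lemma 7 at the scale $s_k=\min\{1,\Lambda r_k\}$. For a matrix $X$ with $0<|X|\le1$, consider
$$\tau_k(X)=r_k^2\,\phi(\operatorname{dist}(X,V_k)/r_k).$$

- If $r_k<|X|/\Lambda$, then $\tau_k\le r_k|X|$. These terms sum to at most $2|X|^2/\Lambda$.
- If $r_k>\Lambda|X|$, then $\tau_k\le|X|^3/r_k$. These terms also sum to at most $2|X|^2/\Lambda$.
- At most $J=2\log_2\Lambda+1$ indices remain. For them $|X|\le s_k\le\Lambda^2|X|$. Since $\phi(t)\le t^2$, Lemma 7 gives $\tau_k\le\varepsilon\Lambda^4|X|^2+C_\varepsilon g_T(X)$.

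Using (12) and $\sum_kr_k=1$, we obtain
$$\int|X|^2\le4\sum_kr_k^2\,|\{|X|>r_k\}|\le4C_0\Big[\Big(\frac4\Lambda+J\varepsilon\Lambda^4\Big)\int|X|^2+JC_\varepsilon\int g_T(X)+b\Big].$$
The integral on the left is finite. Choose first $\Lambda$ large and then $\varepsilon$ small, and absorb the first term on the right. ∎

## 5. Proof of Theorem 2

*(LH) ⇒ (AUE).* Given a test pair, take $u,A,X$ from Lemma 6. Proposition 8 gives $\int|X|^2\le C\delta$. Since $u$ has compact support, $Du(T)=0$, and so
$$\Big|\int_AX\,dx\Big|\le|Du|(T\setminus A)\le C\delta.$$
For $|X|\le1$, Taylor's formula gives $|\xi_X|\le1+\ell_T(X)+C|X|^2$, where $\ell_T$ is linear and $|\ell_T|\le C$. Therefore
$$\mathcal H^d(S)\le\int_A|\xi_X|\,dx+C\delta\le|A|+C\delta\le|B|+C\delta.$$
This is (AUE).

*(AUE) ⇒ (LH).* This direction is classical. In any chart, let $G(X)=f(X)-c|\xi_X|$, with $c$ from (AUE). Take a matrix $X$ and $v\in C_c^\infty(T;N)$. Let $B$ be the unit ball of $T_X$, and rescale $v$ so that its support lies in the interior of $\pi(B)$. The set $S=\{z+v(\pi z):z\in B\}$ is an embedded disc with boundary $\partial B$, so $(S,B)$ is a test pair. Hence $\int(G(X+Dv)-G(X))\,dx\ge0$. Thus $G$ is quasiconvex, and therefore rank-one convex by Morrey's theorem. This is (6). ∎

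## 6. Proof of Theorem 3

In (a)–(c) we modify the area integrand near one plane. We use the chart of the orthogonal splitting $\mathbb R^d\oplus\mathbb R^m$, in which area is
$$a(X)=|\xi_X|=1+\tfrac12|X|^2+O(|X|^4).$$
A positive $C^1$ function $f$ that equals $a$ outside a compact set defines an integrand. Put
$$\Delta(X)=X_{11}X_{22}-X_{12}X_{21},\qquad E_\pm=e_1\otimes e_1\pm e_2\otimes e_2.$$
Then $2|\Delta(X)|\le|X|^2$, and $\Delta$ vanishes on matrices of rank one.

Fix a smooth convex function $\chi$ with $\chi(s)=0$ for $s\le-1$ and $\chi(s)=s$ for $s\ge1$. The *smoothed maximum* of $f_1$ and $a$ is $f=f_1+\varepsilon^2\chi((a-f_1)/\varepsilon^2)$. Writing $\vartheta\in[0,1]$ for the value of $\chi'$, we have
$$Df=(1-\vartheta)Df_1+\vartheta Da,\qquad D^2f\ge(1-\vartheta)D^2f_1+\vartheta D^2a.\tag{13}$$

**Lemma 9.** *There is $r_0>0$ with the following property. Let $f\in C^{1,1}$ be $C^2$ away from $0$ and equal to $a$ for $|X|\ge r_0$. If*
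$$|Df(X)|\le2|X|\quad\text{and}\quad D^2f(X)\ge100|X|^2I\qquad\text{for }0<|X|\le r_0,$$
*then the integrand satisfies (AC).*

*Proof.* We verify the scalar atomic condition of [DT], namely $d-\operatorname{tr}(P_TP_{T'})>0$ for $T\ne T'$. It implies (AC): if the image of $\int F(T')P_{T'}\,d\mu(T')$ lies in a $d$-plane $T$, then multiplying by $I-P_T$ and taking the trace shows that $\mu$ is concentrated at $T$.

Fix $\rho$ so small that $a$ satisfies both displayed bounds on $\{|X|\le\rho\}$. For $r_0\ll\rho$, the function $f$ satisfies them on that ball too, and $\frac23\le f\le2$ there. So $|Y|\le3|X|$ and $D^2\log f\ge41|X|^2I$. Take distinct $X_0,X_1$ in the ball and put $H=X_1-X_0$. By (3),
$$d-\operatorname{tr}(P_{T_{X_0}}P_{T_{X_1}})=\operatorname{tr}((Y_1-Y_0)H)+\operatorname{tr}(Y_0HY_1H).$$
Since $Y^\top=D\log f$ and $\int_0^1|X_0+tH|^2dt\ge\frac16(|X_0|^2+|X_1|^2)$, the right side is at least
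$$\big(\tfrac{41}6-\tfrac92\big)(|X_0|^2+|X_1|^2)|H|^2>0.$$

If both planes lie outside the $r_0$-ball, the projections are orthogonal, and the expression equals $\frac12|P_T-P_{T'}|^2>0$. In the remaining case, one plane lies in the $r_0$-ball and the other lies outside the $\rho$-ball. They are then a definite distance apart, and the projections are within $O(r_0)$ of the orthogonal ones. The inequality follows for small $r_0$. ∎

### (a) Beyond the quadratic exposed condition

Let
$$f_1=1+2\varepsilon^2+\tfrac18\big(|X|^2+2\Delta(X)\big)+25|X|^4.$$
Let $f$ be its smoothed maximum with $a$ on $\{|X|\le5\varepsilon\}$, and let $f=a$ elsewhere. For small $\varepsilon$ we have $f=f_1$ near $0$ and $f=a$ for $|X|\ge4\varepsilon$, so $f$ is smooth. By (13), Lemma 9 applies. Also $D^2f[H,H]\ge\frac14|H|^2$ for $|X|\le5\varepsilon$ and $H$ of rank one. So (AC) and (LH) hold.

Along $X=tE_-$ we have $Df=O(t^3)$, so (3) gives $P_{T_X}=(I+X)\pi+O(t^3)$. For any matrix $M_0$ vanishing on $T_0$, it follows that
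$$\operatorname{tr}(M_0P_{T_X})+\operatorname{tr}(M_0P_{T_{-X}})=O(t^3).$$
Hence (QEC) fails.

### (b) Uniform ellipticity without polyconvexity

Let $\psi:\mathbb R\to[0,1]$ be smooth, with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[1,\infty)$. Write $\ell=\log\log(1/r)$ and take $\ell_0$ large. Put
$$\theta(r)=\psi(\ell-\ell_0)\,(1-1/\ell)\sin\ell,\qquad f(X)=a(X)+\theta(|X|)\Delta(X),$$
with $\theta=0$ for $r\ge\exp(-e^{\ell_0})$ and $f(0)=1$.

We have $r|\theta'|+r^2|\theta''|=O(e^{-\ell})$. In the modified region this gives $|Df|\le2|X|$ and
$$D^2f[H,H]=|H|^2+2\theta\Delta(H)+O(e^{-\ell})|H|^2\ge\frac{|H|^2}{2\ell}\ge100|X|^2|H|^2.$$
So $f\in C^{1,1}$, Lemma 9 applies, and $f-a/2$ is rank-one convex. The integrand $F$ therefore satisfies (AC) and (LH).

Let $0<\alpha<\min F$. We claim that no linear form $\omega$ satisfies $\omega\le F-\alpha|\cdot|$ on simple vectors with equality at $\xi_0$. In particular, $F-\alpha$ is not polyconvex.

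Suppose such a form exists. For $X$ supported in the upper left $2\times2$ block, there is a constant $\beta$ with
$$\tfrac12\big(\omega(\xi_X)+\omega(\xi_{-X})\big)=1-\alpha+\beta\Delta(X).$$
Taking $X=rE_\pm/\sqrt2$ gives $|\beta-\theta(r)|\le1-\alpha+O(r^2)$. This is impossible, because $\theta(r)$ accumulates at both $1$ and $-1$ as $r\to0$.

By Theorem 2, $F$ satisfies (AUE) with some constant $2\alpha<\min F$. Then $F_1=F-\alpha$ satisfies (AUE) with constant $\alpha$. Average the rotations of $F_1$ against a smooth approximate identity on $O(n)$. This gives smooth integrands $G_j$ converging uniformly to $F_1$.

Formula (8) for the area integrand shows that $\mathcal H^d(U)\le\mathcal H^d(S)-|B|$. Hence $G_j$ satisfies (AUE) with constant $\alpha-\|G_j-F_1\|_\infty$, which is positive for large $j$. If infinitely many $G_j$ were polyconvex, their supporting forms at $\xi_0$ would have a limit point contradicting the claim. So $G_j$ is the required smooth example for large $j$.

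### (c) Condition (N) without the atomic condition

*A function of two variables.* Put $p(t)=1+\frac12\cos t$ and $b(t)=\sqrt{1+t^2}-2$. For large integers $k$, the derivative of $b^2/(2p)+t^2$ is negative at $2\pi k-\pi/2$ and positive at $2\pi k$. So this function has a critical point $t_*>2$. Fix $L>\max\{1,2b(t_*)\}$.

Choose a smooth function $\Gamma$ with $\Gamma(0)=\Gamma'(0)=0$ and $0\le\Gamma''\le1$, such that $\Gamma''=1$ on $[-\frac12,L]$ and $\Gamma''=0$ outside $[-1,2L]$. Then $-1\le\Gamma'\le2L$, and $|w|\le2|\Gamma'(w)|$ on the support of $\Gamma''$. Integrating $(w\Gamma'-\Gamma)'=w\Gamma''$ gives
$$0\le w\Gamma'-\Gamma\le(\Gamma')^2.$$
Define
$$v(t,z)=p(t)\Gamma(w)+t^2,\qquad w=\frac{z+b(t)}{p(t)}.$$
This function is even in $t$. It satisfies $v_z=\Gamma'(w)$ and $|v_t|\le C(1+|t|)$. Since $0\le b''\le1$ and $|p''|\le\frac12$,
$$D^2v=p\,\Gamma''\,dw^2+\big(b''\Gamma'+p''(\Gamma-w\Gamma')+2\big)dt^2\ge\big(1-\tfrac12v_z^2\big)dt^2.\tag{14}$$
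Moreover,
$$v_t(0,0)=v_t(\pm t_*,0)=0,\qquad v_z(0,0)<0<v_z(t_*,0)=v_z(-t_*,0).\tag{15}$$

*The integrand.* Write $t=\frac12(X_{11}+X_{22})$, $z=\frac12(X_{11}-X_{22})$ and $X'=X-tE_+$. Put $\beta=t_*^2+2$ and
$$f_1(X)=1+\beta\varepsilon^2+\varepsilon^4v(t/\varepsilon,z/\varepsilon^3)+L^2\varepsilon^2|X'|^2.$$
Fix $K>0$ with $K^2/8-2LK-\beta>2$. On $\{|X|\le K\varepsilon\}$,
$$|f_1-1-\beta\varepsilon^2|\le2L\varepsilon|X|+O(\varepsilon^4),\qquad Df_1=\tfrac\varepsilon2v_zE_-+O(\varepsilon^3).$$
Let $f$ be the smoothed maximum of $f_1$ and $a$ on this ball, and let $f=a$ elsewhere. For small $\varepsilon$ we have $f=a$ for $|X|\ge K\varepsilon/2$, so $f$ is smooth. Also $f=f_1$ near the three points $X_0=0$ and $X_\pm=\pm\varepsilon t_*E_+$.

*Conditions (N) and (LH).* Write $H=\tau E_++H'$ with $H'\perp E_+$. Then
$$\sigma_2(E_-^\top H)=-\Delta(H)=-\tau^2-\Delta(H').$$
By (14) and $|v_z|\le2L$,
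$$\begin{aligned}D^2f_1[H,H]-2\sigma_2(Df_1^\top H)&\ge\varepsilon^2\big(\tau^2+2L^2|H'|^2+\tfrac12v_z^2\Delta(H')\big)-O(\varepsilon^4)|H|^2\\&\ge\big(\tfrac12\varepsilon^2-O(\varepsilon^4)\big)|H|^2.\end{aligned}$$
On the ball we have $f=1+O(\varepsilon^2)$, $Df_1=O(\varepsilon)$ and $Df=Df_1+O(\vartheta\varepsilon)$. So (13) gives, for small $\varepsilon$ and $H\neq0$,
$$Q_f(X;H)\ge\big(\tfrac12(1-\vartheta)\varepsilon^2+\tfrac12\vartheta-O(\vartheta\varepsilon^2+\varepsilon^4)\big)|H|^2>0.$$
Near every other plane the integrand is the area. Thus (7) and Theorem 1 give (N). Since $\sigma_2$ vanishes on matrices of rank at most one, (LH) follows by compactness.

*Failure of (AC).* By (15), $Df=\frac\varepsilon2v_zE_-$ at $X_0$ and at $X_\pm$. Take the positive weights $c_\pm=1$ and $c_0=-2v_z(t_*,0)/v_z(0,0)$. Then
$$\sum_ic_iDf(X_i)^\top=0,\qquad\sum_ic_iX_iDf(X_i)^\top=0.$$
By (3), the matrix $\sum_ic_if(X_i)P_{T_{X_i}}$ vanishes on $\mathbb R^m$. It has rank at most $d$, so a measure with three atoms violates (AC).

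### (d) Polyconvexity without ellipticity

We use a Lagrangian Möbius band; for non-orientable Lagrangian fillings see Qiu [Q]. Write $\mathbb R^n=\mathbb C^2\times\mathbb R^{d-2}\times\mathbb R^{m-2}$. Let $\omega$ be the standard symplectic form of $\mathbb C^2$, and let $\Omega$ be its wedge product with the volume form of $\mathbb R^{d-2}$. Put
$$F_\varepsilon(\xi)=\big(\Omega(\xi)^2+\varepsilon^2|\xi|^2\big)^{1/2}.$$
The Möbius band
$$\Sigma=\Big\{\big(\tfrac1{\sqrt2}\cos s\;e^{2it},\ \sin s\;e^{it}\big):0\le s\le\tfrac\pi2,\ t\in\mathbb R\Big\}$$
has as its boundary the boundary of the unit disc $B^2\subset\{0\}\times\mathbb C$. The pullback of $\omega$ is
$$d(\tfrac14\cos^2s)\wedge2\,dt+d(\tfrac12\sin^2s)\wedge dt=0.$$
Let $\widehat\Sigma$ be the cone over $\Sigma$ with vertex $0$, and let $Q=[0,1]^{d-2}$. Put
$$S_0=(\Sigma\times Q)\cup(\widehat\Sigma\times\partial Q),\qquad B_0=B^2\times Q.$$
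The second piece of $S_0$ is absent if $d=2$. The form $\Omega$ vanishes on almost every tangent plane of $S_0$. Since $\partial\widehat\Sigma=\Sigma+B^2$ modulo $2$, the set $S_0$ carries a chain modulo $2$ with boundary $\partial B_0$.

Rescale both sets so that $B_0$ lies in the interior of the unit ball $B$ of its plane, and put $S=S_0\cup(B\setminus\operatorname{int}B_0)$. The fundamental class of $\partial B$ vanishes in $H_{d-1}(S;\mathbb Z/2)$, so $(S,B)$ is a test pair. As $\varepsilon\to0$,
$$\Psi_{F_\varepsilon}(S)\to|B|-|B_0|,\qquad\Psi_{F_\varepsilon}(B)\to|B|.$$
Also $\mathcal H^d(S)>|B|$, by (8) for the area integrand. Thus (AE) fails for small $\varepsilon$.

### (e) Failure of (AC1), including codimension two

Choose a simple $\zeta\in\bigwedge^2\mathbb R^4$ whose six coordinates $\zeta_I$ are nonzero. Put $\eta=e_5\wedge\dots\wedge e_{d+2}$, with $\eta=1$ if $d=2$. For $\xi\in\bigwedge^d\mathbb R^n$ and two-element sets $I\subset\{1,2,3,4\}$, put $s_I=\langle\xi,e_I\wedge\eta\rangle/\zeta_I$. Let $\xi^\perp$ be the component of $\xi$ orthogonal to all $e_I\wedge\eta$. The quadratic form
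$$F(\xi)^2=|\xi^\perp|^2+\sum_{I\ni1}\big(5s_I^2-6s_Is_{I^c}+2s_{I^c}^2\big)$$
is positive definite.

Let $T$ be the plane of $\zeta\wedge\eta$. At this vector all $s_I$ equal $1$, and $F^2=3$. The derivative $\frac12\partial F^2/\partial s_I$ equals $2$ if $1\in I$ and $-1$ otherwise. Applying (1) to the dilation of each coordinate shows that the diagonal of $P_T$ is
$$(2,0,0,0,\underbrace{1,\dots,1}_{d-2},0,\dots,0).$$
The integrand is invariant under the group of matrices $g=\operatorname{diag}(\pm1,\dots,\pm1)$ whose first four entries have product $1$. The average of $P_{gT}=gP_Tg^{-1}$ over this group is the diagonal part of $P_T$, which has rank $d-1$. So (AC1) fails. ∎
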